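\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\bf Further comment on ``A simple model for DNA denaturation'':\\
the long-range replacement gives the wrong order of melting under tension}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Garel, Monthus and Orland \cite{gmo} (GMO) traded the mutual repulsion of two DNA strands for a potential $\alpha/r^{d-2}$ between homologous monomers, and found first-order melting. Bhattacharjee \cite{smb} objected that the two interactions renormalize differently, but did not determine how the original Hamiltonian melts. We do so rigorously for a stretched molecule, keeping the repulsion between all monomers of the two strands. For every repulsion strength and every nonzero force, melting is continuous in $d=2,3,4$, whereas the GMO potential makes it first order in $d=3,4$. In $d=3$ this proves, for the full Hamiltonian, a singularity that Rudnick and Kuriabova \cite{rk} predicted from a ladder sum for independent loops. We also prove a form of Bhattacharjee's contradiction at zero force.

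We take the lattice as the ultraviolet cut-off. Under $P^0$, the strands $X,Y$ are independent continuous-time walks on $\mathbb Z^d$, started at the origin, with jump rate $1$ to each neighbour. This law accounts for the elastic energy. The rest of the Hamiltonian is
\begin{align}
H&=-\beta L_N-f\,(X^{(1)}_N+Y^{(1)}_N)+uJ_N,\qquad L_N=\int_0^N\!1\{X_s=Y_s\}\,ds,\label{H}\\
uJ_N&=u\int_0^N\!\!\int_0^N 1\{X_s=Y_{s'}\}\,ds\,ds'\\
&\longrightarrow\ \int_0^N\frac{\alpha\,ds}{(1+|X_s-Y_s|)^{d-2}}\qquad\text{(GMO)}.\label{GMO}
\end{align}
Here $\beta\ge0$ is the pairing energy, $0<u<\infty$ is the excluded volume, and $f\ge0$ is the force on each strand. The first coordinate $x^{(1)}$ is called the \emph{level} of $x$, and $|x|$ is the $\ell^1$ norm. Put $\lambda=2\cosh f-2$. Let $P$ be the law in which the jumps up and down in level have rates $e^{f}$ and $e^{-f}$. The partition function relative to two free strands is
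\[
Z_N=e^{-2\lambda N}E^0[e^{-H}]=E[e^{\beta L_N-uJ_N}].
\]
A tilde marks the model with the replacement (\ref{GMO}). The letters $c,C$ denote positive constants that may depend on the parameters, and $\asymp$ means that a ratio lies between two such constants.

\medskip\noindent{\bf Theorem 1.} {\it Let $d\ge2$, $u>0$ and $f>0$. The free energy $F(\beta)=\lim N^{-1}\log Z_N$ exists and vanishes exactly on an interval $[0,\beta_c]$, with $0<\beta_c<\infty$. As $\delta=\beta-\beta_c\downarrow0$,
\[
F\asymp\begin{cases}\delta^2\log^4(1/\delta),&d=3,\\ \delta/\log(1/\delta),&d=2,4,\\ \delta,&d\ge5.\end{cases}
\]
The fraction of bound pairs $\theta$ (either one-sided derivative of $F$) satisfies $\theta\asymp F/\delta$.}

\medskip\noindent{\bf Theorem 2.} {\it Let $d=3$ or $4$, and $\alpha>0$.

(a) For every $f\ge0$, the slope of $\tilde F$ jumps at its critical point $\tilde\beta_c$.

(b) Let $f=0$ and $\beta<\tilde\beta_c$. In $d=4$, $\tilde Z_N\le CN^{-\epsilon}$ for some $\epsilon>0$, while $Z_N\ge c/\log N$ for large $N$. In $d=3$, $\tilde Z_N$ decays faster than any power, while $Z_N\ge cN^{-3/2}$ for large $N$.}

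\medskip
The proof of Theorem 1 has three steps. We estimate a single loop, show that any force stretches the bound molecule, and deduce that repulsion between loops changes only constants in two differential inequalities. Until the proof of Theorem 2 we assume $f>0$.

\medskip\noindent{\it Chains of loops.}
A \emph{chain} $\gamma$ is a pair of paths from the origin on an interval $[0,T]$, with marks $0=t_0<\dots<t_k=T$ at each of which $X=Y$. The $k$ pieces between marks are its \emph{loops}; the strands may also meet inside a loop. The \emph{height} $h$ is the final level. The \emph{size} $|\gamma|$ is $T$ plus the number of jumps of both strands. Chains carry the weight
\[
d\nu_k=\beta^ke^{-uJ_T}\prod_{i=1}^k1\{X_{t_i}=Y_{t_i}\}\;dP\,dt_1\cdots dt_k,\qquad \nu=\sum_{k\ge0}\nu_k,
\]
and the trivial chain has weight $1$. We write $\nu[\cdot]$ for integrals.

When chains are concatenated, their weights multiply, with an extra factor $e^{-u\times\text{overlap}}$. The \emph{overlap} is the part of $J$ that comes from monomers in different pieces. Thus cutting at a mark can only increase the weight. Also, $\nu$ is invariant under the \emph{inversion} $(X_s,Y_s)\mapsto(X_T-X_{T-s},Y_T-Y_{T-s})$. Expanding $e^{\beta L}$ gives, for $m>0$,
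\[
\chi(\beta,m):=\nu[e^{-mT}]=1+\beta\int_0^\infty e^{-mt}E[e^{\beta L_t-uJ_t};X_t=Y_t]\,dt .
\]

Define $F$ at first as a limit superior. It is convex, nondecreasing and $1$-Lipschitz. A strand spends bounded mean time on each level, and its second coordinate at time $s$ takes any given value with probability at most $C(1+s)^{-1/2}$. So $EJ_N=O(\sqrt N)$, and Jensen's inequality gives $\liminf N^{-1}\log Z_N\ge0$. If each strand jumps exactly once per unit interval, upward and in the second half, then $L_N\ge N/2$ and $J_N\le CN$. Hence $F\ge\beta/2-C$.

To see that the limit exists when $F>0$, let $Z_N^*$ be the supremum of $Z_N$ over initial separations. It is submultiplicative, so $Z^*_N\ge e^{FN}$. Stopping at the first contact gives $Z_N^*\le\max_{s\le N}Z_s$, and the maximizer must be $N-o(N)$. Apply this at $(1+\epsilon)N$ and use $Z_s\le e^{\beta(s-N)}Z_N$ for $s\ge N$. This gives $\liminf N^{-1}\log Z_N\ge F-\beta\epsilon$.

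The coefficients of $\chi$ in powers of $\beta$ are submultiplicative. If $\beta(m)$ is the radius of convergence, then $\chi\ge\sum_k(\beta/\beta(m))^k$, so $\chi$ diverges as $\beta\uparrow\beta(m)$. Clearly $\chi<\infty$ when $m>F$. Conversely, dropping all repulsion that involves times after the last mark gives $Z_N\le\nu(T\le N)\le e^{mN}\chi$. Therefore
\begin{equation}\label{inv}
F(\beta(m))=m,\qquad \beta(m)\downarrow\beta_c\ \text{ as } m\downarrow0,\qquad \chi(\beta_c,m)<\infty\ \text{ for } m>0 .
\end{equation}

\medskip\noindent{\it One loop.}
Put $K(t)=E[e^{-uJ_t};X_t=Y_t]$ and, with $\bar t=2+t$,
\[
\kappa(t)=\bar t^{\,-2}\ \ (d=2),\qquad \bar t^{\,-3/2}(\log\bar t)^{-2}\ \ (d=3),\qquad \bar t^{\,-d/2}\ \ (d\ge4).
\]
Call a chain \emph{straight} if each strand stays in the levels $[0,h]$ and spends time at most $1$ on each of the levels $0$ and $h$.

\medskip\noindent{\bf Lemma 1.} {\it (a) $K(t)\le C\kappa(t)$. (b) For large $n$, the set $\mathcal S_n$ of straight loops with height $n$ and duration in $[n/C,Cn]$ has $\nu_1(\mathcal S_n)\ge c\beta\kappa(n)$.}

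\medskip
Since $\chi\le\sum_k(\beta\int K)^k$, part (a) shows that $\beta_c>0$.

\medskip\noindent{\it Proof.}
The holding times of a strand are i.i.d.\ exponential variables, independent of its sequence of sites. Cut this sequence at its first visits to the levels $0,1,2,\dots$. Segment $j$ leads from level $j$ to level $j+1$, and has $a_j$ steps for $X$ and $a_j'$ steps for $Y$. Up to translation the segments are i.i.d., and their lengths have exponential tails.

Let $W_j\in\mathbb Z^{d-1}$ be the difference between the points where the two strands first reach level $j$. Then $W$ is a symmetric random walk with finite variance, whose step equals $0$ and each unit vector with positive probability. For such a walk, the first return time $\tau$ to $0$ satisfies
\[
p_n:=P(\tau=n)\asymp n^{-3/2},\qquad n^{-1}(\log n)^{-2},\qquad n^{-(d-1)/2}
\]
for $d=2$ \cite{kesten}, $d=3$ \cite{jp} and $d\ge4$ \cite{dk} respectively. Consequently $\bar p_n:=P(\tau\ge n)\asymp n^{-1/2}$, $1/\log n$ and $1$ in the three cases. With $p_0=1$,
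\begin{equation}\label{pn}
p_n\asymp\sqrt n\,\kappa(n)\asymp\bar p_n^{\,2}\,n^{-(d-1)/2},\qquad \sum_{i\le n}p_ip_{n-i}\le Cp_n .
\end{equation}

(a) Let $n=\lfloor t\sinh f\rfloor$. Both strands reach level $n$ by time $t$, except with probability $Ce^{-ct}$. When they do, each $j<n$ with $W_j=0$ adds a product of two new holding times to $J_t$. If there are $i$ such $j$, one of the first $i$ excursions of $W$ lasts at least $n/i$. So, for some $\rho<1$,
\[
q(t):=E[e^{-uJ_t}]\le Ce^{-ct}+\sum_{i\ge1}\rho^i\,i\,P(\tau\ge n/i)\le C\bar p_n .
\]
In $K(t)$, keep only the repulsion inside the first third of $[0,t]$ and inside the last third, read backwards. The local limit bound for the middle third gives $K(t)\le C(1+t)^{-d/2}q(t/3)^2\le C\kappa(t)$.

(b) Let $p_j(w)=P(W_j=w,\ W_l\ne0\text{ for }0<l<j)$. By reversal, this is also the probability of going from $w$ to $0$ in $j$ steps with no visit to $0$ in between. We claim that
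\begin{equation}\label{pw}
p_j(w)\le C(1+|w|)\,p_j .
\end{equation}
In the recurrent cases, the probability of hitting $w\neq0$ before returning to $0$ is the effective conductance between these points. Keeping one lattice path shows that it is at least $c/|w|$. Hence $W$ started at $w$ avoids $0$ at times $1,\dots,j$ with probability at most $C(1+|w|)\bar p_j$. In the transient case this bound is trivial. Splitting into thirds as in (a) and using (\ref{pn}) gives (\ref{pw}).

Stop both strands at level $n$. Let $I$ count the pairs of holding intervals, one from each strand, spent at the same site. Let $I'$ count the holding intervals at levels $\le0$. For $i\le j$ put $S_{ij}=\sum_{l=i}^j(a_l+a_l')$. If segment $i$ of one strand meets segment $j$ of the other, then $a_j+a_j'\ge j-i$ and $|W_i|,|W_{j+1}|\le S_{ij}$. Such segments add at most $S_{ij}^2$ to $I$. Sum over $W_i$, and apply (\ref{pw}) before segment $i$ and after segment $j$:
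\begin{align*}
E[I;\tau=n]&\le C\sum_{i\le j<n}p_i\,p_{n-j-1}\,E[S_{ij}^{d+3};\,a_j+a_j'\ge j-i]\\
&\le C\sum_{i\le j<n}p_i\,p_{n-j-1}\,e^{-c(j-i)}\le Cp_n .
\end{align*}
In the same way,
\[
E[I';\tau=n]\le C\sum_{j<n}p_{n-j-1}E[S_{0j}^2;\,a_j+a_j'\ge j]\le Cp_n .
\]

Next put $M=\sum_{j<n}a_j$ and $M'=\sum_{j<n}a'_j$. For large $C$, the event $G=\{\sum_{j<n}(a_j+a_j')^2\le Cn\}$ fails with probability smaller than any power of $n$. Exchange the $j$th segments of the strands and negate their transverse steps. This preserves the law, $W$ and $G$, and flips the sign of $a_j-a_j'$. Thus $E[(M-M')^2;G,\tau=n]\le Cnp_n$. By Markov's inequality there is an integer $b$ such that, with probability at least $p_n/2$,
\[
\tau=n,\qquad I+I'\le b,\qquad n\le M,M'\le bn,\qquad |M-M'|\le b\sqrt n .
\]

Fix two such sequences of sites, and require the at most $2b$ holding times involved in $I$ or $I'$ to be less than $1$. The remaining holding times add up to two independent gamma variables, with shapes $M-O(1)$ and $M'-O(1)$. Their densities exceed $c/\sqrt n$ on a common interval of length $\sqrt n$. So, with probability at least $c/\sqrt n$, the strands reach their common endpoint within time $1/2$ of each other, at a time of order $n$, and each rests there for a unit of time. Then an interval of length $1/2$ is available for $T$, and $J_T\le b+1$.

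Finally, prefix a unit of time in which each strand makes exactly $b$ jumps, all upward. This costs a constant factor and gives straight loops of height $n+b$, with total weight at least $c\beta p_n/\sqrt n$. \hfill$\square$

\medskip\noindent{\it Any force stretches the molecule.}
The main difficulty is that the ends of a chain may be buried inside it. The next lemma bounds the cost of leading them out.

\medskip\noindent{\bf Lemma 2.} {\it Let $\beta=\beta_c$ and fix $C_1$. There is $C_2$ such that the following holds for $0<\epsilon<1/2$ and all sufficiently large integers $R$. Consider the chains with at most $R^d$ loops, size at most $C_1R^d$ and height $h\ge0$, whose strands together spend time at most $(\epsilon R)^d$ outside the levels $[-\epsilon R,h+\epsilon R]$. Their total $\nu$-weight is at most $e^{\omega(\epsilon)R}$, where $\omega(\epsilon)=C_2\,\epsilon\log(1/\epsilon)$.}

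\medskip\noindent{\it Proof.}
Constants in this proof do not depend on $\epsilon$. Let $\gamma$ be such a chain, $x$ its endpoint, and $\ell(y)$ the total time that its strands spend at $y$. Put $r=\lceil\epsilon R\rceil+1$ and $Q=([r,2r)\times[0,r)^{d-1})\cap\mathbb Z^d$. Write $\langle\cdot\rangle$ for the uniform average over $z\in Q$. We extend $\gamma$ by a ray to $x+z$, followed by a long straight loop.

For each $z$ fix a lattice path $0=y_0,\dots,y_{|z|}=z$ with nondecreasing coordinates and $|y_i-iz/|z||\le C$. Put $\ell_i=\ell(x+y_i)$, and $\ell_i=0$ for $i>|z|$. A given site equals $y_i$ for at most a fraction $C(1+i)^{1-d}$ of the points $z$. Since $|y_i|=i$, it follows that
\[
\sum_i(1+i)^{d-1}\langle\ell_i\rangle\le C\sum_y\ell(y)\le CR^d .
\]
Let $n_0=(d+1)r+1$ and $\theta_i=((1+i)/n_0)^{d-1}$ for $0\le i<n_0$. By concavity,
\begin{equation}\label{ray}
\Big\langle\sum_i\log(1+\ell_i)\Big\rangle\le\sum_{i<n_0}\Big[\log(1+\theta_i\langle\ell_i\rangle)+\log\frac1{\theta_i}\Big]\le Cr\log\frac1\epsilon .
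\end{equation}

The \emph{ray} is a loop built from time slots. Slot $i$ has length $1/(1+\ell_{i-1}+\ell_i)$, and in it each strand jumps exactly once, from $x+y_{i-1}$ to $x+y_i$. The loop ends after a further rest of length at most $1/(1+\ell_{|z|})$. Each strand spends time at most $2/(1+\ell_i)$ at $x+y_i$. So the ray's own $J$, and its overlap with $\gamma$, are at most $Cr$. The rays to $x+z$ have total weight at least $e^{-Cr}\prod_i(1+\ell_i)^{-5}$.

At $x+z$ attach a loop from $\mathcal S_n$, with $n=R^{d+1}$. Keep only those loops whose strands spend time at most $Cr$ in every window of $r$ consecutive levels. Because of the drift, this discards weight at most $Cn^2e^{-cr}$. By Lemma 1, weight at least $R^{-C}$ remains. A kept loop has overlap at most $4$ with the ray. It meets $\gamma$ only above level $h+\epsilon R$, where $\gamma$ spends time at most $r^d$. Its overlap with $\gamma$, averaged over $z$, is therefore at most $|Q|^{-1}r^d\,Cr=Cr$.

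By (\ref{ray}), we can choose $z=z(\gamma)$ so that both $\sum_i\log(1+\ell_i)$ and the weighted mean of this overlap over the kept loops are at most $Cr\log(1/\epsilon)$. Jensen's inequality shows that the extensions have total weight at least $e^{-Cr\log(1/\epsilon)}$, overlaps included. Extend the start of $\gamma$ in the same way, using inversion. As $h\ge0$, the two extensions can meet only along their rays, with overlap at most $Cr$.

Let $w_j$ be the weight of the chains in the lemma that have $j$ loops. We have produced straight chains with $j+4$ loops, bounded duration, and total weight
\[
w\ge w_j\,e^{-Cr\log(1/\epsilon)} .
\]
They can be concatenated injectively, with overlap at most $2$ per junction. If $w>e^{2u}$, then $\chi(\beta_c,m)=\infty$ for small $m>0$, contrary to (\ref{inv}). So $w\le e^{2u}$, and summing over $j\le R^d$ proves the lemma. \hfill$\square$

\medskip
Now remove the force from the weights by setting $d\bar\nu=e^{-2fh}d\nu$. This replaces $dP$ by $e^{-2\lambda T}dP^0$. Hence $\bar\nu$ is invariant under lattice symmetries and time reversal, and $\bar\nu_1[e^{a|\gamma|}]<\infty$ for some $a>0$.

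\medskip\noindent{\bf Lemma 3.} {\it There are $\beta_1>\beta_c$ and $\epsilon_0\in(0,2f)$ such that $\bar\nu[e^{\epsilon_0h}]<\infty$ at $\beta=\beta_1$.}

\medskip\noindent{\it Proof.}
It suffices to find $k$ with $\bar\nu_k[1]<1$ at $\beta_c$. Indeed, dominated convergence then gives $\bar\nu_k[e^{\epsilon_0|\gamma|}]<1$ for small $\epsilon_0$ and $\beta_1-\beta_c$, and submultiplicativity gives the lemma.

Suppose that there is no such $k$. Then $\mu=\lim\bar\nu_k[1]^{1/k}\ge1$ and $\bar\nu_k[1]\ge\mu^k$. Take $k=R^d$ with $R\to\infty$. Three classes of chains have weight $o(\bar\nu_k[1])$.

(i) Chains of size greater than $C_1k$, for large $C_1$. This follows from $\bar\nu_k[e^{a|\gamma|}]\le C^k$.

(ii) Chains with all marks in a box of $V\le4uk/(e^4\beta^2)$ sites. Let $L$ be the contact time spent in the box. The Cauchy--Schwarz inequality gives $J\ge L^2/V$. Integrating over the inner marks gives at most
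\[
\frac{(\beta L)^{k-1}}{(k-1)!}\,e^{-uL^2/V}\le e^{-2(k-1)}e^{e^2\beta L-uL^2/V}\le e^{2-k},
\]
and the remaining integral of $\beta e^{-2\lambda T}$ is finite.

(iii) Chains with $\sigma>\eta k$, where $\sigma$ is the total size of the loops of size greater than $s_0$. Here $\eta>0$ is arbitrary, and $s_0=s_0(\eta)$ is chosen as follows. Take $j$ with $\bar\nu_j[1]<\mu^je^{a\eta j/2}$. By dominated convergence, $\bar\nu_j[e^{a\sigma}]$ obeys the same inequality for large $s_0$. Submultiplicativity then gives $\bar\nu_k(\sigma>\eta k)\le C\mu^ke^{-a\eta k/2}$.

Call a chain \emph{good} if it has at most $k$ loops, size at most $C_1k$, and $\sigma\le\eta k$. Subchains of good chains are good. By (i)--(iii) and symmetry, there is $c_1>0$, independent of $\eta$, with the following property for large $R$: the good chains whose marks span at least $c_1R$ in level have $\bar\nu$-weight at least $1/(2d)$.

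Choose $0<\epsilon_2<\epsilon_1<1/2$ with
\[
\omega(\epsilon_1)<fc_1/2,\qquad \omega(\epsilon_2)<f\min(\epsilon_1,c_1),
\]
and set $\eta=\epsilon_2^d/2$. Let $\epsilon$ be $\epsilon_1$ or $\epsilon_2$. For large $R$, Lemma 2 applies to good chains with $h\ge0$ whose marks lie in the levels $[-\epsilon R/2,h+\epsilon R/2]$, since only the loops counted in $\sigma$ can leave $[-\epsilon R,h+\epsilon R]$.

Let $B(A)$ be the $\bar\nu$-weight of the good chains with $h\ge A>0$ and all marks in the levels $[0,h]$. Then
\[
B(A)\le e^{-2fA+\omega(\epsilon_2)R}.
\]
Let $\Sigma$ be the $\bar\nu$-weight of the good chains with all marks at levels $\ge0$. It is finite, as these have at most $k$ loops. Those with all marks below $\epsilon_1R/2$ contribute at most $e^{\omega(\epsilon_1)R}$. Cut each of the others at a highest mark and reflect the second piece. This gives
\[
\Sigma\le e^{\omega(\epsilon_1)R}+B(\epsilon_1R/2)\,\Sigma .
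\]
Since $B(\epsilon_1R/2)\to0$, we get $\Sigma\le2e^{\omega(\epsilon_1)R}$ for large $R$.

Finally, cut a good chain of span at least $c_1R$ at a lowest and at a highest mark. After reflection and reversal, the outer pieces are counted by $\Sigma$ and the middle piece by $B(c_1R)$. Thus
\[
\frac1{2d}\le2\,\Sigma^2B(c_1R)\le8\,e^{[2\omega(\epsilon_1)+\omega(\epsilon_2)-2fc_1]R}\longrightarrow0,
\]
a contradiction. \hfill$\square$

\medskip\noindent{\it Repulsion between loops.}
Put $\Lambda(m)=\int_0^\infty t\,\kappa(t)e^{-mt}dt$.

\medskip\noindent{\bf Lemma 4.} {\it Uniformly in $\beta\in[\beta_c,\beta_1]$ and $m\in(0,1]$ with $\beta<\beta(m)$,}
\[
\partial_\beta\chi\asymp\chi^2,\qquad -\partial_m\chi\asymp\Lambda(m)\,\chi^2 .
\]

\noindent{\it Proof.}
Both $\beta\partial_\beta\chi$ and $-\partial_m\chi$ are sums over chains with one distinguished loop. In the second sum, that loop is also weighted by its duration. Cutting at its two ends and using Lemma 1(a) gives the upper bounds.

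For the lower bounds we first show that the end of a chain is usually exposed. Let $O\ge0$ be the highest level visited by a loop, minus its height. For one strand, the maximum level up to time $t$ exceeds the final level by $j$ or more with probability at most $e^{-2fj}$. Conditioning on that strand and using the local limit bound for the other gives
\[
E[e^{a'O};X_t=Y_t]\le C(1+t)^{-d/2}\qquad(0<a'<2f).
\]
Put $a_0=2f-\epsilon_0$ and choose $p>1$ with $pa_0<2f$. By H\"older's inequality and Lemma 1(a),
\[
\nu_1[e^{a_0O}]\le C\int_0^\infty\kappa(t)^{1-1/p}(1+t)^{-d/(2p)}dt<\infty .
\]

The \emph{tail} of a nontrivial chain of height $h$ is the subchain that starts with the first loop to visit a level $\ge h$. It consists of that loop, followed by a chain whose height is at most the loop's $O$. At $\beta_1$, all possible tails have total weight at most
\[
\nu_1[e^{a_0O}]\,\nu[e^{-a_0h}]=\nu_1[e^{a_0O}]\,\bar\nu[e^{\epsilon_0h}],
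\]
which is finite by Lemma 3. So there is an integer $b$ such that the tails of size greater than $b$ have weight at most $1/2$, for all $\beta\le\beta_1$.

Cutting off the tail shows that chains with such tails contribute at most $\chi/2$ to $\chi$. In every other chain, each strand stays at levels $\le h+b$ and spends time at most $b$ at levels $\ge h$. Call these chains \emph{exposed}. They contribute at least $\chi/2$.

A \emph{spacer} is a loop of duration at most $1$ in which each strand makes exactly $b+1$ jumps, all upward. Concatenate an exposed chain, a spacer, a distinguished loop from $\mathcal S_n$, a spacer, and the inversion of an exposed chain. Only adjacent pieces can meet, and the total overlap is at most $4b+4$. The five pieces are determined by the resulting chain and its distinguished loop. Summing over large $n$ and using Lemma 1(b),
\[
\partial_\beta\chi\ge c\chi^2\sum_n\kappa(n)e^{-Cmn}\ge c\chi^2,\qquad
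-\partial_m\chi\ge c\chi^2\sum_nn\kappa(n)e^{-Cmn}\ge c\Lambda(m)\chi^2 .
\]
\hfill$\square$

\medskip\noindent{\it Proof of Theorem 1.}
Take $m$ so small that $\beta(m)\le\beta_1$. By Lemma 4, $-\partial_\beta(1/\chi)\asymp1$, and $1/\chi\to0$ as $\beta\uparrow\beta(m)$. Hence
\[
1/\chi(\beta_c,m)\asymp\beta(m)-\beta_c ,
\]
which tends to $0$ with $m$ by (\ref{inv}). Integrating $\partial_m(1/\chi)\asymp\Lambda$ along the line $\beta=\beta_c$ now gives
\begin{equation}\label{main}
\beta(m)-\beta_c\asymp\int_0^m\Lambda(m')\,dm'\asymp
\begin{cases}\sqrt m/\log^2(1/m),&d=3,\\ m\log(1/m),&d=2,4,\\ m,&d\ge5.\end{cases}
\end{equation}
Since $F(\beta(m))=m$, inverting (\ref{main}) gives the estimates for $F$. Convexity gives $F(\beta_c+\delta)\le\delta\,\theta\le F(\beta_c+2\delta)$, so $\theta\asymp F/\delta$. \hfill$\square$

\medskip\noindent{\it Proof of Theorem 2.}
For every $f$, the difference $D=X-Y$ is a symmetric nearest-neighbour walk. Let $U$ be the potential in (\ref{GMO}), and put $\tilde q(t)=E\exp(-\int_0^tU(D_s)ds)$.

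In $d=3$, $|D|$ stays below $t^{2/3}$ up to time $t$, except with probability $Ce^{-ct^{1/3}}$. So $\tilde q(t)\le Ce^{-ct^{1/3}}$. In $d=4$, let $\tau_j$ be the first time at which $|D|=2^j$. Given the past, $\tau_{j+1}-\tau_j\ge4^j$ with probability at least $c$, and then $\int_{\tau_j}^{\tau_{j+1}}U\ge\alpha/9$. Thus
\[
\tilde q(t)\le e^{-cj}+P(\tau_j>t)\le e^{-cj}+C4^j/t .
\]
Choosing $4^j\asymp\sqrt t$ gives $\tilde q(t)\le Ct^{-\epsilon}$. In both dimensions, the local limit bound yields $\tilde K(t)\le C(1+t)^{-d/2}\tilde q(t/3)$, and so $\int t\tilde K(t)dt<\infty$.

The loops of the replaced model do not interact. Hence $\tilde\beta_c=1/\int\tilde K$, and for larger $\beta$ the free energy solves $\beta\int e^{-\tilde Ft}\tilde K(t)dt=1$. Its right derivative at $\tilde\beta_c$ is $1/(\tilde\beta_c^2\int t\tilde K)>0$. This proves (a).

A term of $\tilde Z_N$ with $k$ marks in $(0,N)$ has an interval of length at least $N/(k+1)$. Therefore
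\[
\tilde Z_N\le C\sum_{k\ge0}(k+1)(\beta/\tilde\beta_c)^k\,\tilde q\Big(\frac N{3k+3}\Big),
\]
which gives the upper bounds in (b).

For the lower bounds we use a last-intersection argument \cite{lawler}. Let $f=0$ and run the strands for independent exponential times $T,T'$ of mean $N^3$. Let $J(s,s')$ be the overlap of $X[s,T]$ with $Y[s',T']$, and put $g=Ee^{-uJ(0,0)}$. Differentiation in $s$ gives
\[
1-e^{-uJ(0,0)}=u\int_0^T\!\!\int_0^{T'}1\{X_s=Y_{s'}\}\,e^{-uJ(s,0)}\,ds'\,ds .
\]
As $J(s,0)\ge J(s,s')$, the Markov property gives $1-g\le u\,g\,EJ(0,0)$. Moreover,
\[
EJ(0,0)=\int_0^\infty te^{-t/N^3}P^0(X_t=0)\,dt ,
\]
which is $O(\log N)$ in $d=4$ and $O(N^{3/2})$ in $d=3$. Finally,
\[
Z_N\ge g-P(\min(T,T')<N)\ge\frac1{1+uEJ(0,0)}-\frac2{N^2}.
\]
\hfill$\square$

\medskip
Theorem 1 does not decide the order of the transition at $f=0$, and its constants are not uniform as $f\to0$. As in \cite{gmo,smb}, there is no repulsion within a strand. Theorem 2(a) tests the GMO potential as it stands, with a form that does not depend on the force.

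We close with the relation to earlier work. At zero force, Baiesi et al.\ \cite{bcos} found first-order melting from polymer-network exponents and simulations, and noted that the stretched-exponential tails of GMO are an artefact. Continuous melting under tension was predicted within the Poland--Scheraga approximation in \cite{hom,rk}, and was studied by simulation and in directed models in \cite{mmost}. The closest work is that of Rudnick and Kuriabova \cite{rk}. Their ladder sum has the form of the $d=3$ line of (\ref{main}), and they argued from low-order diagrams that the other excluded-volume terms do not matter. Theorem 1 needs neither independent loops, nor weak repulsion, nor a strong force, and it covers every $d\ge2$. We know of no earlier proof of the order of melting in $d\le4$ that retains the repulsion between different loops.

The cutting at extreme marks in Lemma 3 adapts the decomposition of Hammersley and Welsh \cite{hw}. That any force stretches a single self-repelling chain is shown in \cite{iv,beaton}; Lemma 2 is what extends this to two strands with unbounded loops. Differential inequalities like those of Lemma 4 are standard for self-avoiding walks \cite{ms}, and Hutchcroft \cite{hutch} used a gap between tilted and untilted critical points to obtain mean-field behaviour.

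\begin{thebibliography}{99}
\bibitem{gmo} T. Garel, C. Monthus and H. Orland, Europhys. Lett. {\bf 55}, 132 (2001).
\bibitem{smb} S. M. Bhattacharjee, Europhys. Lett. {\bf 57}, 772 (2002); cond-mat/0203155.
\bibitem{rk} J. Rudnick and T. Kuriabova, {\it Effect of external stress on the thermal melting of DNA}, arXiv:0709.3846.
\bibitem{kesten} H. Kesten, {\it Ratio theorems for random walks II}, J. Analyse Math. {\bf 11}, 323 (1963).
\bibitem{jp} N. C. Jain and W. E. Pruitt, {\it The range of random walk}, Proc. Sixth Berkeley Symp., Vol. III, 31 (1972), Theorem 4.1.
\bibitem{dk} R. Doney and D. Korshunov, {\it Local asymptotics for the time of first return to the origin of transient random walk}, arXiv:1104.3191, Theorem 4.
\bibitem{lawler} G. F. Lawler, {\it Intersections of Random Walks} (Birkh\"auser, 1991).
\bibitem{bcos} M. Baiesi, E. Carlon, E. Orlandini and A. L. Stella, Eur. Phys. J. B {\bf 29}, 129 (2002).
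\bibitem{hom} A. Hanke, M. G. Ochoa and R. Metzler, Phys. Rev. Lett. {\bf 100}, 018106 (2008).
\bibitem{mmost} D. Marenduzzo, A. Maritan, E. Orlandini, F. Seno and A. Trovato, {\it Melting a stretched DNA}, arXiv:0807.3236.
\bibitem{hw} J. M. Hammersley and D. J. A. Welsh, Quart. J. Math. {\bf 13}, 108 (1962).
\bibitem{iv} D. Ioffe and Y. Velenik, {\it The statistical mechanics of stretched polymers}, arXiv:0908.0452.
\bibitem{beaton} N. R. Beaton, {\it The critical pulling force for self-avoiding walks}, arXiv:1407.1917.
\bibitem{ms} N. Madras and G. Slade, {\it The Self-Avoiding Walk} (Birkh\"auser, 1993).
\bibitem{hutch} T. Hutchcroft, Ann. Probab. {\bf 47}, 2801 (2019).
\end{thebibliography}

\end{document}
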